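\documentclass[a4paper]{amsart}
\usepackage[british]{babel}
\usepackage[OT2,T1]{fontenc}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ass}[equation]{Assumption}
\newtheorem{ques}[equation]{Question}
\newtheorem{notconv}[equation]{Notation and Conventions}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{exa}[equation]{Example}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}}
\newcommand{\Acal}{\mathcal{A}}
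\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Lscr}{\mathscr{L}}
\newcommand{\mfr}{\mathfrak{m}}
\newcommand{\nfr}{\mathfrak{n}}
\newcommand{\Hrm}{\mathrm{H}}
\newcommand{\Krm}{\mathrm{K}}
\newcommand{\RGamma}{\mathrm{R}\Gamma}
\newcommand{\Lot}{\otimes^{\mathrm{L}}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\BSD}{\mathrm{BSD}}
\newcommand{\alg}{\mathrm{alg}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\lth}{len}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lo}{loc}
\DeclareMathOperator{\ra}{ram}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Sel}{Sel}
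\DeclareMathOperator{\Frob}{Frob}

\title[A short proof of a BSD-type formula]{A short proof of a Birch and Swinnerton-Dyer type formula for Hasse--Weil--Artin $L$-functions in characteristic $p>0$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Birch and Swinnerton-Dyer conjecture, global function fields, Artin induction, weak ramification, formal groups}
\subjclass[2020]{11G40, 14G10, 14C40}

\begin{document}

\begin{abstract}
Kim, Tan, Trihan and Tsoi gave a BSD-type formula for the leading term at $s=1$ of the $L$-function of an abelian variety over a global function field, twisted by an Artin representation. We give a short proof. Artin induction reduces the $\ell$-part of the formula to cyclic extensions of degree prime to $\ell$, and the ramification term comes from the ordinary Riemann--Roch theorem. No equivariant Riemann--Roch theorem is needed.

We also repair a gap at the wildly ramified places and correct the definition of the Tate--Shafarevich term. Two examples show that both changes are necessary.
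\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A$ be an abelian variety over a global function field $K$ of characteristic $p>0$. By the work of Kato and Trihan \cite{KT}, the conjecture of Birch and Swinnerton-Dyer (the \emph{BSD conjecture}), as formulated by Tate \cite{Tate}, holds for $A$ as soon as one primary component of $\Sha(A/K)$ is finite. Burns, Kakde and Kim \cite{BKK} refined the conjecture for a finite Galois extension $L/K$ with group $G$, and proved the refinement modulo torsion in a relative $\Krm_0$-group when $\Sha(A/L)$ is finite. From this, Kim, Tan, Trihan and Tsoi \cite{KTTT} derived an explicit formula for the leading term of the twist of $L(A,s)$ by a representation $\psi$ of $G$. It is modelled on a result of Burns and Macias Castillo over number fields \cite[Proposition~7.3]{BMC}.

The formula is proved one prime $\ell$ at a time, and the hard case is when $\ell=p$ divides $|G|$. To treat it, \cite{KTTT} computes the Euler characteristic of an equivariant vector bundle in $\Krm_0(\FF_pG)$, extending theorems of Nakajima \cite{Nak}, K\"ock \cite{Koeck} and Fischbacher-Weitz and K\"ock \cite{FWK}, and then carries the result over to relative $\Krm$-theory. The formula itself records only one valuation for each $\psi$, which suggests the following question.

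\begin{ques}
Can the formula be deduced from the case where $G$ is cyclic of order prime to $\ell$, using only the ordinary Riemann--Roch theorem?
\end{ques}

We show that it can. Let $X$ be the smooth projective curve with function field $K$. Fix a finite set $Z$ of places containing those where $L/K$ ramifies or $A$ has bad reduction, and put $U=X\setminus Z$. Realise $\psi$ on a vector space $V_\psi$ over a number field $E$. With $\Frob_v$ the geometric Frobenius and $\ell'\neq p$ any prime, the series
\[
L_U(A,\psi,s)=\prod_{v\in |U|}\det\big(1-|k_v|^{1-s}\Frob_v \mid V_{\ell'}(A)\otimes V_\psi\big)^{-1}
\]
is a rational function of $p^{-s}$ over $E$. Let $\Lscr_U(A,\psi)\in E^\times$ be its leading coefficient as a Laurent series in $1-p^{1-s}$.

\begin{thm}[{\emph{Cf.} Theorem~\ref{th:main} and \cite[Theorems~1.2, 7.12]{KTTT}}]\label{th:intro}
Assume that $\Sha(A/L)$ is finite, and let $\Acal_L$ be the N\'eron model of $A$ over $L$. Let $\ell$ be a prime such that $A(L)$, $A^t(L)$ and the groups $\Acal_L(k_w)$ for $w$ above $Z$ have no $\ell$-torsion. If $\ell=p$, assume that $L/K$ is weakly ramified everywhere and that $A$ is semistable at each place of $K$ that ramifies wildly in $L$. Then for each place $\lambda\mid\ell$ of $E$,
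\[
\Lscr_U(A,\psi)\,\Ocal_{E,\lambda}=\Omega^{\deg\psi}\cdot\lo_{Z_L}(A,\psi)\cdot\frac{\Reg^\psi_\lambda}{|G|^{r_{\alg}(\psi)}}\cdot\Char\big(\Sha^\vee_{\psi,\lambda}(A/L)\big).
\]
Here $\Omega$ and $\lo_{Z_L}(A,\psi)$ are the explicit powers of $p$ in Definition~\ref{def:vol}, and the remaining terms are given in Definition~\ref{def:reg}.
\end{thm}

Theorem~\ref{th:main} also contains the other assertion of \cite[Theorem~7.12]{KTTT}. That assertion drops the conditions on $\ell$-torsion and replaces the last two factors by the Euler characteristic of a Selmer complex. Our statement departs from that of \cite{KTTT} in two respects, both of them forced.
\begin{itemize}
\item In \cite[Notation~7.1]{KTTT}, the module $\Sha^\vee_{\psi,\lambda}(A/L)$ is defined as a kernel, which is then identified with the torsion submodule of the twisted dual Selmer group. The proof there uses the torsion submodule, and we take that as the definition. The two modules can differ, and the formula can fail for the kernel (Example~\ref{exa:sha}).
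\item The Euler characteristic of the Selmer complex is defined only when that complex is perfect. Contrary to \cite[Proposition~6.6(2)]{KTTT}, the ramification hypotheses do not ensure this (Example~\ref{exa:perf}). We prove the formula involving this Euler characteristic whenever it is defined. We also prove that the complex is perfect under the hypotheses of Theorem~\ref{th:intro}, which therefore needs no extra assumption.
\end{itemize}

The proof rests on two observations. The first is that tensoring with the reduction of $\psi$ and taking $G$-invariants, \emph{before} taking cohomology, produces an ordinary vector bundle. Its degree is a sum of local terms, each read off from the valuation of one eigenvector. This gives the factor $\Omega^{\deg\psi}\lo_{Z_L}(A,\psi)$.

The second is that the valuation of the leading term and the two Euler characteristics are additive in $\psi$ and invariant under the inertia group of $\QQ_\ell$. Such functions are determined by their values on representations induced from characters of order prime to $\ell$. We therefore need \cite{BKK} only for cyclic extensions of degree prime to $\ell$ (Theorem~\ref{th:BKK}). In that case taking isotypic parts is exact, and for $\ell=p$ there is no wild ramification.

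Both ideas have precedents. Applying Riemann--Roch to isotypic bundles is a classical route to the Chevalley--Weil formula \cite{CW} when $|G|$ is invertible; see \cite{Ara} for a recent account. The induction argument is the one used for the strong Stark conjecture by Ritter and Weiss \cite[Proposition~11]{RW}, following Tate \cite[Chapter~II]{TateStark}. As in \cite{KTTT}, we use Edixhoven's theorem on tame base change, and we compute the regulator and Tate--Shafarevich terms by the method of \cite{BMC}.

The paper is organised as follows. We prove two local lemmas in \S\ref{sec:local}, the degree formula in \S\ref{sec:RR}, and the induction principle in \S\ref{sec:ind}. In \S\ref{sec:Neron} we apply the local results to N\'eron models. In \S\ref{sec:BKK} we treat descent of Selmer complexes and state the result that we use from \cite{BKK}. The main theorem is proved in \S\ref{sec:main}, and the two examples are in \S\ref{sec:exa}.

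\begin{notconv}
For a field $K\subseteq F\subseteq L$, let $X_F$ be its curve, let $Z_F$ and $U_F$ be the reduced preimages of $Z$ and $U$, and let $\Acal_F$ be the N\'eron model of $A$ over $X_F$. We put $\Acal=\Acal_K$ and $d=\dim A$, and write $\pi\colon X_L\to X$ for the covering. A place $u$ of $F$ has completion $F_u\supset\Ocal_u\supset\mfr_u$ and residue field $k_u$. For a group scheme $\Gcal$ over $\Ocal_u$, let $\Gcal(\mfr_u^i)$ be the kernel of reduction modulo $\mfr_u^i$. We set
\[
\Lcal_F\coloneqq\Lie(\Acal_F)(-Z_F)\qquad\text{and}\qquad B_F\coloneqq\prod_{u\in Z_F}\Acal_F(\mfr_u).
\]
For a place $w$ of $L$, let $G_w\supseteq I_w\supseteq P_w$ be the decomposition, inertia and wild inertia groups. Put $c_w=[I_w:P_w]$, and let $\theta_w\colon I_w\to k_w^\times$ give the action on $\mfr_w/\mfr_w^2$. \emph{Weakly ramified} means that the second ramification group in the lower numbering is trivial. By Herbrand's theorem this property passes to Galois subquotients.

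Enlarging $E$ does not affect the results, so we assume that it contains the $|G|$-th roots of unity. Fix $\lambda\mid\ell$, and view $\Ocal_\lambda\coloneqq\Ocal_{E,\lambda}$ inside $\overline\QQ_\ell$. The latter has residue field $\Fbar$ and valuation $\val$ with $\val(\ell)=1$. A finite $\Ocal_\lambda$-module $Q$ has characteristic ideal $\Char(Q)$ and normalised length $\lth Q\coloneqq\val\Char(Q)$. Representations $\psi$ need not be irreducible. We choose a $G$-stable $\Ocal_\lambda$-lattice $T_\psi\subset V_\psi\otimes_EE_\lambda$ and put $M_\psi=T_\psi\otimes_{\Ocal_\lambda}\Fbar$. Linear and Pontryagin duals are denoted by $(-)^*$ and $(-)^\vee$.

We use two standard facts on group cohomology. A $\ZZ_pG$-module is cohomologically trivial if two consecutive Tate cohomology groups of a Sylow $p$-subgroup vanish \cite[Chapter~IX, \S5]{SerreLF}. A module is cohomologically trivial if it has a complete separated filtration with cohomologically trivial graded pieces.
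\end{notconv}

\section{Local Galois modules in weakly ramified extensions}\label{sec:local}

Let $F'/F$ be a totally and weakly ramified Galois extension of complete discretely valued fields of characteristic $p$, with perfect residue field $k$. Let $\mfr\subset\Ocal_F$ and $\nfr\subset\Ocal_{F'}$ be the maximal ideals. In this section we assume that $P=\Gal(F'/F)$ is a $p$-group. The first lemma is well known \cite{Ullom,Koeck}.

\begin{lem}\label{lem:free}
We have $\Tr(\nfr)=\mfr$ and $\Tr(\nfr^2)=\mfr^2$, and $\nfr$ is free over $\Ocal_F[P]$.
\end{lem}
\begin{proof}
Put $n=|P|$. The different is $\nfr^{2n-2}$, so $\Tr(\nfr^i)=\mfr^{\lfloor(i+2n-2)/n\rfloor}$. This gives the first two claims. Hence some $x\in\nfr/\mfr\nfr$ is not killed by $\sum_{g\in P}g$. That sum lies in every non-zero left ideal of $k[P]$, so $x$ generates a free $k[P]$-module. This module is all of $\nfr/\mfr\nfr$ by dimension, and Nakayama's lemma finishes the proof.
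\end{proof}

For formal groups there is an obstruction to the analogous statement. It is familiar for principal units and Lubin--Tate groups (see \cite{EN}), and from Mazur's anomalous primes \cite{Mazur}. We find it using Hazewinkel's expansion of the norm map \cite[\S2.4]{Haz}.

\begin{lem}\label{lem:formal}
Suppose that $|P|=p$ and that $k$ is finite. Let $\Gcal$ be a smooth commutative group scheme over $\Ocal_F$. Then $\Gcal(\nfr)$ is cohomologically trivial for $P$ if and only if $\Hom_k(\mu_p,\Gcal_k)=0$.
\end{lem}
\begin{proof}
For $i\geqslant1$ we have $\Gcal(\mfr^i\nfr)/\Gcal(\mfr^{i+1}\nfr)\cong\Lie\Gcal\otimes\mfr^i\nfr/\mfr^{i+1}\nfr$, because $(\mfr^i\nfr)^2\subseteq\mfr^{i+1}\nfr$. So $\Gcal(\mfr\nfr)$ is cohomologically trivial by Lemma~\ref{lem:free}. It follows that $\Gcal(\nfr)$ has Herbrand quotient $1$, and that $\Gcal(\mfr^2)=\Gcal(\mfr\nfr)^P$ consists of norms. Thus $\Gcal(\nfr)$ is cohomologically trivial exactly when the norm map $\Gcal(\nfr)\to\Gcal(\mfr)/\Gcal(\mfr^2)$ is onto.

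Choose formal coordinates on $\Gcal$, and let $\Sigma(X_1,\dots,X_p)$ be the sum of $p$ points. Under cyclic permutation of the $X_j$, every monomial has an orbit of size $p$, except for the monomials $(X_1\cdots X_p)^\alpha$ with $\alpha$ a multi-index. Let $a_\alpha$ be the vector coefficient of $(X_1\cdots X_p)^\alpha$ in $\Sigma$. Substituting the conjugates of $x\in\Gcal(\nfr)$ turns the orbits of size $p$ into traces. As $\Tr(\nfr^2)=\mfr^2$, the norm of $x$ in $\Gcal$ is congruent to
\[
\Tr(x)+\sum_{|\alpha|=1}a_\alpha\Nm(x^\alpha)\pmod{\mfr^2}.
\]
The ramification break is $1$, so $F'=F(y)$ with $y^p-y=s^{-1}$ for a uniformiser $s$ of $F$. The uniformiser $t=y^{-1}$ satisfies $t^p+st^{p-1}-s=0$, whence $\Tr(t)=-s$ and $\Nm(t)=s$. If $x\equiv\xi t\bmod\nfr^2$ with $\xi\in\Lie\Gcal_k$, the displayed expression is therefore $s\big(\sum_{|\alpha|=1}a_\alpha\xi^{p\alpha}-\xi\big)$ modulo $\mfr^2$.

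The $p$-th power $\xi^{[p]}$ in $\Lie\Gcal_k$ is the coefficient of $\epsilon_1\cdots\epsilon_p$ in $\Sigma(\epsilon_1\xi,\dots,\epsilon_p\xi)\bmod\mfr$. Orbits of size $p$ contribute multiples of $p$ to this coefficient, so $\xi^{[p]}\equiv\sum_{|\alpha|=1}a_\alpha\xi^{p\alpha}$. Hence the norm map is onto if and only if the endomorphism $\xi\mapsto\xi^{[p]}-\xi$ of the finite group $\Lie\Gcal_k$ is bijective. Its kernel is $\Hom_k(\mu_p,\Gcal_k)$ by \cite[Chapter~II, \S7]{DG}.
\end{proof}

\section{Riemann--Roch for twists along a weakly ramified covering}\label{sec:RR}

In this section $\ell=p$ and $\pi$ is weakly ramified everywhere. Let $\Ecal$ be a $G$-equivariant vector bundle of rank $d$ on $X_L$. Suppose that at each ramified place $w$ there is an $I_w$-equivariant isomorphism of $\Ocal_w$-modules
\begin{equation}\label{eq:shape}
\widehat\Ecal_w\cong\bigoplus_{i=1}^d\mfr_w^{\,1-|P_w|(l_{w,i}+1)},\qquad 0\leqslant l_{w,i}<c_w .
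\end{equation}
This is automatic if $w$ is tame: choose a basis of the fibre on which $I_w$ acts by characters $\theta_w^{-l_{w,i}}$, and lift it to a basis of eigenvectors by averaging.

For a finite-dimensional $\Fbar G$-module $M$, let $m_w(j)$ be the sum, over the embeddings $\iota\colon k_w\to\Fbar$, of the multiplicity of $\iota\theta_w^j$ as a composition factor of $M|_{I_w}$. Define
\begin{equation}\label{eq:ram}
\ra_\Ecal(M)\coloneqq\frac1{|G|}\sum_{w\text{ ramified}}\ \sum_{i=1}^d\ |P_w|\sum_{l_{w,i}-c_w<j\leqslant l_{w,i}}j\,m_w(j).
\end{equation}
Since $m_w$ has period $c_w$, the term indexed by $(w,i)$ equals
\[
-|P_w|\sum_{j=1}^{c_w-1}j\,m_w(-j)+|I_w|\sum_{j=1}^{l_{w,i}}m_w(j).
\]
So $\ra_\Ecal(M_\psi)$ is the number $\ra_\Ecal(\psi)$ of \cite[Corollary~4.15]{KTTT}.

Consider the vector bundle $\Ecal_M\coloneqq(M\otimes_{\FF_p}\pi_*\Ecal)^G$ on the possibly disconnected curve $X\times_{\FF_p}\Fbar$. Euler characteristics $\chi$ are taken over $\Fbar$ on this curve, and over $\FF_p$ on $X$. We abbreviate $(\pi_*\Ecal)^G$ to $\Ecal^G$.

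\begin{thm}\label{th:RR}
We have $\chi(\Ecal_M)=\dim M\cdot\chi(\Ecal^G)+\ra_\Ecal(M)$.
\end{thm}
\begin{proof}
By Galois descent, the map $\pi^*\Ecal_M\to M\otimes\Ecal$ is injective, and is an isomorphism at the unramified points. Let $\delta_y(M)$ be the length of its cokernel at a point $y=(w,\iota)$ of $X_L\times_{\FF_p}\Fbar$. Then $\Ecal_M$ has rank $d\dim M$, and
\[
|G|\deg\Ecal_M=\dim M\cdot\deg(\Fbar\otimes\Ecal)-\sum_y\delta_y(M).
\]
Apply Riemann--Roch to $M$ and to the trivial module $\mathbf 1$, and subtract. We get
\[
\chi(\Ecal_M)-\dim M\cdot\chi(\Ecal^G)=\frac1{|G|}\sum_y\big(\dim M\cdot\delta_y(\mathbf 1)-\delta_y(M)\big).
\]

Fix a ramified point $y$. Put $I=I_w$, $n=|P_w|$, $c=c_w$ and $\theta=\iota\theta_w$. The group $P_w$ embeds in $(\Fbar,+)$ in such a way that conjugation by $I$ becomes multiplication by $\theta$ \cite[Chapter~IV, \S2]{SerreLF}. Hence $I/P_w$ acts freely on $P_w\setminus\{1\}$, and $n\equiv1\bmod c$.

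Let $R$ be the completed local ring at $y$. Then $\delta_y(M)$ is the colength of $R\otimes_{R^I}(M\otimes\widehat\Ecal_y)^I$ in $M\otimes\widehat\Ecal_y$, which makes sense for every $\Fbar I$-module $M$. By \eqref{eq:shape}, the $P_w$-module $\widehat\Ecal_y$ is a sum of copies of the maximal ideal of $R$. So it is free over $\Fbar[P_w]$ by Lemma~\ref{lem:free}, and the same holds for $M\otimes\widehat\Ecal_y$. Therefore $M\mapsto(M\otimes\widehat\Ecal_y)^I$ is exact, and $\delta_y$ is additive in exact sequences. It is thus enough to treat a simple module $M=\theta^j$ and one summand of \eqref{eq:shape}, with $l=l_{w,i}$. We may choose $j$ with $l-c<j\leqslant l$.

By Hilbert's Theorem~90, the elements $f\in\operatorname{Frac}R$ with $gf=\theta(g)^{-j}f$ for all $g\in I$ form a line over $\operatorname{Frac}R^I$. The valuation of a non-zero such $f$ is divisible by $n$, as $f$ is fixed by $P_w$. It is congruent to $-j$ modulo $c$, as one sees from the leading term. So these valuations form the class $-nj+nc\ZZ$. The least member of this class that is at least $1-n(l+1)$ is $-nj$. The summand therefore contributes $n(l+1)-1-nj$ to $\delta_y(\theta^j)$, and $nj$ to $\delta_y(\mathbf 1)-\delta_y(\theta^j)$. Adding these contributions gives \eqref{eq:ram}.
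\end{proof}

\section{Euler characteristics and Artin induction}\label{sec:ind}

Call a $\QQ$-valued function on the characters of $G$ \emph{admissible} if it is additive and invariant under the inertia subgroup of $\Gal(\overline\QQ_\ell/\QQ_\ell)$.

\begin{lem}\label{lem:ind}
Let $f$ be admissible. Suppose that $f(\Ind_H^G\eta)=0$ whenever $H\subseteq G$ is cyclic and $\eta$ is a linear character of $H$ of order prime to $\ell$. Then $f=0$.
\end{lem}
\begin{proof}
By Artin's induction theorem, it suffices to treat $f\circ\Ind_H^G$ for each cyclic $H$. So we may assume that $G$ is cyclic. Fix a linear character $\eta$ of $G$ of order prime to $\ell$. The inertia group fixes $\eta$ and permutes transitively the characters $\rho$ of a given order $\ell^i$. Hence $f(\eta\rho)$ is a number $f_i$ depending only on $i$. Inducing the restriction of $\eta$ from the subgroup of index $\ell^m$ gives $\sum_{i\leqslant m}\varphi(\ell^i)f_i=0$, where $\varphi$ is Euler's function. By induction on $m$, all the $f_i$ vanish.
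\end{proof}

Let $C$ be a perfect complex of $\ZZ_\ell G$-modules such that $C\otimes\QQ$ is acyclic outside degrees $0$ and $1$. Let $h\colon\Hrm^0(C)\otimes\QQ\to\Hrm^1(C)\otimes\QQ$ be a $\QQ_\ell G$-isomorphism. Put $C_\psi=T_\psi^*\Lot_{\ZZ_\ell G}C$, and let $h_\psi$ be the map that $h$ induces on its rational cohomology. We set
\[
\chi(C,h,\psi)\coloneqq\val(\det h_\psi)+\sum_i(-1)^{i+1}\lth\Hrm^i(C_\psi)_{\tors},
\]
where the determinant is taken in $\Ocal_\lambda$-bases of $\Hrm^0(C_\psi)$ and $\Hrm^1(C_\psi)$ modulo torsion.

\begin{lem}\label{lem:adm}
The number $\chi(C,h,\psi)$ does not depend on $T_\psi$, and is an admissible function of $\psi$.
\end{lem}
\begin{proof}
Represent $C$ by a bounded complex $P^\bullet$ of finitely generated projective modules. After splitting $P^\bullet\otimes\QQ$, the differentials and $h$ give an isomorphism $\phi\colon P^{\mathrm{even}}\otimes\QQ\to P^{\mathrm{odd}}\otimes\QQ$. Projective $\ZZ_\ell G$-modules are determined by their characters \cite[\S16.1]{SerreLR}, so we may identify $P^{\mathrm{even}}$ and $P^{\mathrm{odd}}$ with one module $P$. The theory of elementary divisors, applied to $T_\psi^*\otimes_{\ZZ_\ell G}P^\bullet$, gives
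\[
\chi(C,h,\psi)=\val\det\big(\phi\mid (T_\psi^*\otimes\QQ)\otimes_{\ZZ_\ell G}P\big).
\]
This determinant depends only on $\psi$, is multiplicative in direct sums, and is equivariant for $\Gal(\overline\QQ_\ell/\QQ_\ell)$.
\end{proof}

The last display also shows that $\chi(C,h,\psi)$ is the Euler characteristic used in \cite{KTTT}, up to the normalisation of the valuation.

\section{N\'eron models and base change}\label{sec:Neron}

Let $Z_2$ be the set of places of $K$ above which $\Acal^\circ\times_XX_L\to\Acal_L^\circ$ is not an isomorphism, and put $Z_1=Z\setminus Z_2$. A place that is unramified in $L$, or at which $A$ is semistable, does not lie in $Z_2$ \cite[\S7.2, Corollary~2; \S7.4, Corollary~4]{BLR}. Throughout this section we take $\ell=p$ and impose the following.

\begin{ass}\label{ass:weak}
The extension $L/K$ is weakly ramified everywhere, and tame above $Z_2$.
\end{ass}

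\begin{lem}\label{lem:bc}
Let $K\subseteq F\subseteq F'\subseteq L$, and let $u'\mid u$ be places of $F'$ and $F$. Suppose that $u'\mid u$ is unramified, or does not lie above $Z_2$. Then the formal group and the Lie algebra of $\Acal_{F'}$ at $u'$ are the base changes of those of $\Acal_F$ at $u$.

In particular, if $N\subseteq G$ is a $p$-subgroup and $F=L^N$, then $B_L^N=B_F$ and $\Lcal_L^N=\Lcal_F$.
\end{lem}
\begin{proof}
N\'eron models commute with unramified base change. Away from $Z_2$, the base change maps on Lie algebras for $K\subseteq F\subseteq F'\subseteq L$ compose to an isomorphism. So each has unit determinant, and induces an isomorphism of formal groups. For the last claim, note that $L/L^N$ is unramified above $Z_2$, and take invariants in formal coordinates defined over $\Ocal_u$.
\end{proof}

For $w$ above $Z_1$ we thus have $\widehat\Lcal_{L,w}\cong\mfr_w^{\oplus d}$, so \eqref{eq:shape} holds with $l_{w,i}=c_w-1$. The other ramified places are tame. Hence Theorem~\ref{th:RR} applies to $\Lcal_L$.

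\begin{defn}\label{def:vol}
Choose a place $\tilde v$ of $L$ above each $v\in Z_2$, and set
\begin{gather*}
\vol_{Z_1}(A/K)\coloneqq p^{\chi(\Lie(\Acal)(-Z_1))},\qquad
\Omega\coloneqq\frac{\vol_{Z_1}(A/K)}{\prod_{v\in Z_2}\big|\Lie(\Acal_L)(k_{\tilde v})^{G_{\tilde v}}\big|},\\
\lo_{Z_L}(A,\psi)\coloneqq p^{\ra_{\Lcal_L}(M_\psi)}.
\end{gather*}
\end{defn}

By \cite[\S3.7]{KT}, the number $\vol_{Z_1}(A/K)$ agrees with the adelic volume used in \cite[Theorem~7.12]{KTTT}. The exponent $\ra_{\Lcal_L}(M_\psi)$ is an integer by Theorem~\ref{th:RR}.

\begin{prop}\label{prop:coh}
We have $\chi\big((M_\psi\otimes\pi_*\Lcal_L)^G\big)=\log_p\big(\Omega^{\deg\psi}\lo_{Z_L}(A,\psi)\big)$, and this is an admissible function of $\psi$.
\end{prop}
\begin{proof}
Away from $Z_2$ we have $\Lcal_L^G=\Lie(\Acal)(-Z_1)$ by Lemma~\ref{lem:bc}. Let $v\in Z_2$ and $w=\tilde v$. Since $w$ is tame, $\Acal$ is, over $\Ocal_v$, the $G_w$-fixed subscheme of the Weil restriction of $\Acal_L$ from $\Ocal_w$ \cite[Theorem~4.2]{Edi}. So $\Lie(\Acal_L)(\Ocal_w)^{G_w}=\Lie(\Acal)(\Ocal_v)$. Also $\Hrm^1(G_w,\widehat\Lcal_{L,w})=0$, because $\Ocal_w$ has an element of trace $1$. We obtain an exact sequence
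\[
0\to\widehat\Lcal_{L,w}^{\,G_w}\to\Lie(\Acal)(\Ocal_v)\to\Lie(\Acal_L)(k_w)^{G_w}\to0 .
\]
Hence $\chi(\Lcal_L^G)=\log_p\Omega$, and the formula follows from Theorem~\ref{th:RR}. For admissibility, note that the composition factors of $M_\psi$ depend additively on the character $\psi$, and that the inertia group of $\QQ_p$ acts trivially on $\Fbar$.
\end{proof}

\begin{prop}\label{prop:ct}
Suppose that for each wildly ramified place $w\mid v$, the variety $A$ is semistable at $v$ and $p\nmid|\Acal_L(k_w)|$. Then $B_L$ is cohomologically trivial for $G$.
\end{prop}
\begin{proof}
We first show that $\Acal_{L,k_w}$ contains no copy of $\mu_p$ when $w$ is wild. Let $A'$ be its abelian part and $\Phi$ its component group. By Lang's theorem, $|A'(k_w)|$ and $|\Phi(k_w)|$ divide $|\Acal_L(k_w)|$, so they are prime to $p$. A copy of $\mu_p$ would embed in $A'$ or lie in the toric part.

In the first case the dual of $A'/\mu_p$ contains $\ZZ/p$. This is impossible, since it is isogenous to $A'$ and so has $|A'(k_w)|$ rational points.

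In the second case $\Frob_w-1$ is not bijective on $Y/pY$, where $Y$ is the cocharacter group of the torus. Grothendieck's description of component groups gives an isomorphism of Galois modules $\Phi(\bar k_w)\cong Y/|I_w|\Lambda$, where $\Lambda\subseteq Y$ is the lattice defined by the monodromy pairing over $K_v$ \cite[Expos\'e~IX, 10.3.5 and 11.5]{SGA7}. As $p$ divides $|I_w|$, the $p$-part of $\Phi(\bar k_w)$ surjects onto $Y/pY$. So $\Frob_w-1$ is not bijective on that $p$-part either, contradicting $p\nmid|\Phi(k_w)|$.

Now take a composition series of a Sylow $p$-subgroup of $G$. By Hochschild--Serre and Lemma~\ref{lem:bc}, it suffices to show that $B_{F'}$ is cohomologically trivial for each corresponding layer $F'/F$ of degree $p$. By Shapiro's lemma we need only consider $\Acal_{F'}(\mfr_{u'})$ for a non-split place $u'\mid u$. If $u'\mid u$ is unramified, the graded pieces are isomorphic to $k_{u'}^d$, and the normal basis theorem applies. If it is ramified, it lies below a wild place, and Lemmas~\ref{lem:bc} and~\ref{lem:formal} apply by what we have just shown.
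\end{proof}

\section{Selmer complexes and review of the prime-to-$\ell$ case}\label{sec:BKK}

Let $\ell$ be any prime again, and suppose that $\Sha(A/L)$ is finite. Then $\Sha(A/F)$ is finite for $K\subseteq F\subseteq L$, because the kernel of restriction embeds in the finite group $\Hrm^1(\Gal(L/F),A(L))$.

Let $B\subseteq\prod_{u\in Z_F}A(F_u)$ be a product of open pro-$p$ subgroups. As in \cite[\S2.2]{KT}, let $D(F,B)$ be the mapping fibre of the localisation and Kummer maps
\begin{equation}\label{eq:fibre}
\RGamma_{\mathrm{fl}}(U_F,\Acal_F[\ell^\infty])\oplus(B\Lot\QQ_\ell/\ZZ_\ell)[-1]\longrightarrow\bigoplus_{u\in Z_F}\RGamma_{\mathrm{fl}}(F_u,A[\ell^\infty]),
\end{equation}
and put $C(F,B)=D(F,B)^\vee[-2]$. By \cite[\S2.5]{KT}, the cohomology of $C(F,B)$ lies in degrees $0$, $1$ and $2$. We have $\Hrm^0=A^t(F)\otimes\ZZ_\ell$ and an exact sequence
\begin{equation}\label{eq:coho}
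0\to\Sel(A/F)^\vee\to\Hrm^1\to\Big(\prod_{u\in Z_F}A(F_u)\big/B\Big)[\ell^\infty]^\vee\to A(F)[\ell^\infty]^\vee\to\Hrm^2\to0,
\end{equation}
where $\Sel$ is the $\ell^\infty$-Selmer group. Let $\langle\,,\rangle_F$ be the N\'eron--Tate pairing divided by $\log p$. It is rational and non-degenerate \cite{Sch}, so it gives an isomorphism $h$ from $\Hrm^0\otimes\QQ$ to $\Hrm^1\otimes\QQ=\Hom(A(F),\QQ_\ell)$.

Put $C_F\coloneqq C(F,B_F)$. Then $C_L$ is the complex $\mathrm{SC}_{Z_L,\ell}$ of \cite{KTTT}. When it is perfect over $\ZZ_\ell G$, we set $\chi^{\BSD}(A,\psi)\coloneqq\chi(C_L,h,\psi)$.

\begin{prop}[{\emph{Cf.} \cite[Lemma~6.1]{KT}}]\label{prop:descent}
If $\ell=p$, impose Assumption~\ref{ass:weak}. Then $C_L$ is perfect over $\ZZ_\ell G$ if and only if $\ell\neq p$ or $B_L$ is cohomologically trivial. In that case, for each $\ell$-subgroup $N\subseteq G$ there is an isomorphism $\ZZ_\ell\Lot_{\ZZ_\ell N}C_L\cong C_{L^N}$, compatible with $h$ and with the action of the normaliser of $N$.
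\end{prop}
\begin{proof}
Put $F=L^N$. By Hochschild--Serre, $\RGamma(N,-)$ takes the two flat cohomology terms of \eqref{eq:fibre} for $L$ to those for $F$. The remaining term vanishes if $\ell\neq p$, and $B_L^N=B_F$ if $\ell=p$. So the cone of restriction $D(F,B_F)\to\RGamma(N,D(L,B_L))$ is zero for $\ell\neq p$, and is $\tau_{>0}\RGamma(N,B_L)$ for $\ell=p$. The shifted dual of restriction is a map $\ZZ_\ell\Lot_{\ZZ_\ell N}C_L\to C_F$.

If $C_L$ is perfect, the source of this map is bounded, and hence so is the cone. For $\ell=p$ this forces $B_L$ to be cohomologically trivial.

Conversely, suppose that $\ell\neq p$ or that $B_L$ is cohomologically trivial. Then the cone vanishes, and the map is an isomorphism for every $N$. Taking for $N$ a Sylow $\ell$-subgroup, we see that $\FF_\ell\Lot_{\ZZ_\ell N}C_L$ is bounded. So the minimal free resolution of $C_L$ over the local ring $\ZZ_\ell N$ is finite. As $C_L$ is a direct summand of $\ZZ_\ell G\otimes_{\ZZ_\ell N}C_L$, it is perfect over $\ZZ_\ell G$.

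Finally, $C_L\to C_F$ is dual to restriction. It therefore induces the trace $A^t(L)\to A^t(F)$ in degree $0$, and rationally the dual of $A(F)\subseteq A(L)$ in degree $1$. Compatibility with $h$ is then the identity $\langle x,y\rangle_L=\langle x,\Tr_{L/F}y\rangle_F$ for $x\in A(F)$ and $y\in A^t(L)$.
\end{proof}

The next theorem is the only result on leading terms that the proof uses. It is the $\psi$-component at $\lambda$ of the main theorem of \cite[\S4]{BKK}, in the formulation of \cite[Proposition~5.6]{BKK}, restricted to the simplest groups. The auxiliary subgroups are those of \cite[Lemma~3.4]{BKK}. \emph{From now on, Euler characteristics of coherent sheaves are to be read as $0$, and $\Omega$ and $\lo_{Z_L}(A,\psi)$ as $1$, when $\ell\neq p$.}

\begin{thm}[Burns--Kakde--Kim]\label{th:BKK}
Suppose that $\Sha(A/L)$ is finite, that $G$ is cyclic of order prime to $\ell$, and that $\deg\psi=1$. There are $G$-stable families, indexed by $w\in Z_L$, of integers $n_w>0$, subgroups $B'_w$ and $\Ocal_{\pi(w)}$-lattices $W_w$ with the following properties.
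\begin{enumerate}
\item We have $\Acal_L(\mfr_w^{2n_w})\subseteq B'_w\subseteq\Acal_L(\mfr_w^{n_w})$, and $W_w$ is the subgroup corresponding to $B'_w$ under the canonical isomorphism
\[
\Acal_L(\mfr_w^{n_w})/\Acal_L(\mfr_w^{2n_w})\cong\Lie(\Acal_L)(\mfr_w^{n_w})/\Lie(\Acal_L)(\mfr_w^{2n_w}).
\]
\item Put $B'=\prod_wB'_w$. Let $\Lcal'\subseteq\pi_*\Lcal_L$ be the subsheaf that equals $\pi_*\Lcal_L$ on $U$ and has completed stalk $\prod_{w\mid v}W_w$ at $v\in Z$. Then
\[
\val\Lscr_U(A,\psi)=\chi\big(C(L,B'),h,\psi\big)+\chi\big((M_\psi\otimes\Lcal')^G\big).
\]
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:BKK}
In the situation of Theorem~\ref{th:BKK}, we have
\begin{equation}\label{eq:key}
\val\Lscr_U(A,\psi)=\chi^{\BSD}(A,\psi)+\chi\big((M_\psi\otimes\pi_*\Lcal_L)^G\big).
\end{equation}
\end{cor}
\begin{proof}
If $\ell\neq p$ then $C(L,B')=C_L$, so let $\ell=p$. The finite $\ZZ_pG$-modules $B_L/B'$ and $\pi_*\Lcal_L/\Lcal'$ have the same composition factors: filter by powers of $\mfr_w$ down to level $n_w$, and then use (1). Since $p\nmid|G|$, the functor $(T_\psi\otimes_{\ZZ_p}-)^G$ is exact, so it takes both to modules of the same normalised length $a$. By \eqref{eq:coho}, replacing $B'$ by $B_L$ lowers the first term in (2) by $a$. Replacing $\Lcal'$ by $\pi_*\Lcal_L$ raises the second by $a$.
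\end{proof}

\section{The BSD-type formula for Hasse--Weil--Artin $L$-values}\label{sec:main}

\begin{ass}\label{ass:main}
The groups $A(L)$, $A^t(L)$ and $\Acal_L(k_w)$ for $w\in Z_L$ have no $\ell$-torsion. If $\ell=p$, then $L/K$ is weakly ramified everywhere, and tame wherever $A/K$ is not semistable.
\end{ass}

This follows from \cite[Assumption~7.2]{KTTT}, and for $\ell=p$ it implies Assumption~\ref{ass:weak}.

\begin{defn}\label{def:reg}
Under Assumption~\ref{ass:main}, the $\Ocal_\lambda$-modules $(T_\psi\otimes A(L))^G$ and $(T_\psi^*\otimes A^t(L))^G$ are free of the same rank $r_{\alg}(\psi)$. Choose bases $(e_i)$ and $(\check e_j)$, and pair them by the tensor product of evaluation and $\langle\,,\rangle_L$. We set
\[
\Reg^\psi_\lambda\coloneqq\det\big(\langle e_i,\check e_j\rangle_L\big),\qquad
\Sha^\vee_{\psi,\lambda}(A/L)\coloneqq\big(T_\psi^*\otimes_{\ZZ_\ell G}\Sel(A/L)^\vee\big)_{\tors}.
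\]
\end{defn}

The computation in the next proof is that of \cite[Proposition~7.3]{BMC} and \cite[Proposition~7.10]{KTTT}.

\begin{prop}\label{prop:explicit}
If $\Sha(A/L)$ is finite and Assumption~\ref{ass:main} holds, then $C_L$ is perfect over $\ZZ_\ell G$ and
\[
\chi^{\BSD}(A,\psi)=\val\big(\Reg^\psi_\lambda/|G|^{r_{\alg}(\psi)}\big)+\lth\Sha^\vee_{\psi,\lambda}(A/L).
\]
\end{prop}
\begin{proof}
Perfectness follows from Propositions~\ref{prop:ct} and~\ref{prop:descent}. By \eqref{eq:coho}, the cohomology of $C=C_L$ consists of the torsion-free module $A^t(L)\otimes\ZZ_\ell$ in degree $0$ and of $\Sel(A/L)^\vee$ in degree $1$. Truncating a projective resolution, we represent $C$ by $P^0\to P^1$ with $P^1$ projective. Then $P^0$ is torsion-free and of finite projective dimension, so it is projective too.

We get $\Hrm^1(C_\psi)=T_\psi^*\otimes_{\ZZ_\ell G}\Sel(A/L)^\vee$. Its torsion submodule is $\Sha^\vee_{\psi,\lambda}(A/L)$, and its $\Ocal_\lambda$-linear dual is $(T_\psi\otimes A(L))^G$. Since $P^i$ is projective, the norm $(T_\psi^*\otimes P^i)_G\to(T_\psi^*\otimes P^i)^G$ is an isomorphism. So the norm identifies $\Hrm^0(C_\psi)$ with $(T_\psi^*\otimes A^t(L))^G$. As $\check e_j$ is the norm of $\check e_j/|G|$, the matrix of $h_\psi$ in these bases is $\big(\langle e_i,\check e_j\rangle_L/|G|\big)$.
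\end{proof}

\begin{thm}[{\emph{Cf.} \cite[Theorem~7.12]{KTTT}}]\label{th:main}
Suppose that some primary component of $\Sha(A/L)$ is finite. Let $\psi$ be a representation of $G$ and let $\lambda\mid\ell$ be a place of $E$. If $\ell=p$, impose Assumption~\ref{ass:weak}.
\begin{enumerate}
\item Whenever $\chi^{\BSD}(A,\psi)$ is defined, that is, whenever $C_L$ is perfect over $\ZZ_\ell G$, we have
\[
\val\Lscr_U(A,\psi)=\val\big(\Omega^{\deg\psi}\lo_{Z_L}(A,\psi)\big)+\chi^{\BSD}(A,\psi).
\]
This is the case if $\ell\neq p$, if $L/K$ is tame, or if Assumption~\ref{ass:main} holds.
\item Under Assumption~\ref{ass:main}, we have
\[
\Lscr_U(A,\psi)\,\Ocal_\lambda=\Omega^{\deg\psi}\cdot\lo_{Z_L}(A,\psi)\cdot\frac{\Reg^\psi_\lambda}{|G|^{r_{\alg}(\psi)}}\cdot\Char\big(\Sha^\vee_{\psi,\lambda}(A/L)\big).
\]
\end{enumerate}
\end{thm}
\begin{proof}
By \cite{KT}, the whole group $\Sha(A/L)$ is finite. The sufficient conditions for perfectness come from Propositions~\ref{prop:ct} and~\ref{prop:descent}, and (2) follows from (1) and Proposition~\ref{prop:explicit}. By Proposition~\ref{prop:coh}, it remains to prove \eqref{eq:key} for all $\psi$ when $C_L$ is perfect.

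The left side of \eqref{eq:key} is admissible, since the Euler factors are multiplicative and Galois equivariant in $\psi$. The right side is admissible by Lemma~\ref{lem:adm} and Proposition~\ref{prop:coh}. By Lemma~\ref{lem:ind}, we may therefore assume that $T_\psi=\Ind_H^GT_\eta$, where $H$ is cyclic and $\eta$ is a linear character of order prime to $\ell$.

Let $N$ be the Sylow $\ell$-subgroup of $H$, and put $F=L^N$ and $F_0=L^H$. Then $\eta$ is a character of $\Delta=\Gal(F/F_0)$, which is cyclic of order prime to $\ell$. Artin formalism, Proposition~\ref{prop:descent} and, for $\ell=p$, Lemma~\ref{lem:bc} give respectively
\begin{align*}
\Lscr_U(A,\psi)&=\Lscr_{U_{F_0}}(A_{F_0},\eta),\\
T_\psi^*\Lot_{\ZZ_\ell G}C_L&\cong T_\eta^*\Lot_{\ZZ_\ell H}C_L\cong T_\eta^*\Lot_{\ZZ_\ell\Delta}C_F,\\
(M_\psi\otimes\Lcal_L)^G&\cong(M_\eta\otimes\Lcal_L)^H=(M_\eta\otimes\Lcal_F)^\Delta .
\end{align*}
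The second line is compatible with $h$. In the third line all sheaves are pushed forward to $X\times_{\FF_p}\Fbar$, which preserves Euler characteristics. Thus \eqref{eq:key} for $(L/K,\psi)$ is the same identity as \eqref{eq:key} for $(F/F_0,\eta)$, and the latter is Corollary~\ref{cor:BKK}.
\end{proof}

Part (2) is Theorem~\ref{th:intro}. If $A$ is semistable over $K$, then $Z_2=\emptyset$ and $\Omega=\vol_Z(A/K)$, which gives the form stated in \cite[Theorem~1.2]{KTTT}.

\begin{rmk}\label{rmk:sha}
The module introduced in \cite[Notation~7.1]{KTTT} is
\[
\Sha'\coloneqq\ker\Big(T_\psi^*\otimes_{\ZZ_\ell G}\Sel(A/L)^\vee\twoheadrightarrow T_\psi^*\otimes_{\ZZ_\ell G}\Hom(A(L),\ZZ_\ell)\Big).
\]
It is finite, so $\Sha^\vee_{\psi,\lambda}(A/L)/\Sha'$ is the torsion submodule of the target of this map. Hence Theorem~\ref{th:main}(2) holds with $\Sha'$ in place of $\Sha^\vee_{\psi,\lambda}(A/L)$ exactly when that target is torsion-free.
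\end{rmk}

\section{Examples}\label{sec:exa}

The following examples justify the two changes described in the introduction. They are not used in the proof. Let $A_0$ be the elliptic curve $y^2=x^3+x^2+2$ over $\FF_3$. It has three rational points, so its Frobenius eigenvalues satisfy $\alpha+\bar\alpha=1$ and $\alpha\bar\alpha=3$. In both examples $A=A_0\times_{\FF_3}K$, so $\Sha(A/L)$ is finite by Milne's theorem \cite{Milne}.

\begin{exa}\label{exa:sha}
Let $X$ be the quadratic twist of $A_0$. Take $L=K\FF_9$, $Z=\emptyset$, $\ell=2$ and $\psi=\mathbf 1$. The group $A(L)_{\tors}=A_0(\FF_9)$ has order $15$, so Assumption~\ref{ass:main} holds. The zeta function of $X$ is $\zeta(t)=(1+t+3t^2)/((1-t)(1-3t))$, so
\[
\Lscr_U(A,\mathbf 1)=\zeta(\alpha/3)\,\zeta(\bar\alpha/3)=4/9
\]
and $r_{\alg}(\mathbf 1)=0$. By Milne's formula, the order of $\Sha(A/L)$ divides
\[
9(1-\alpha^2/\bar\alpha^2)(1-\bar\alpha^2/\alpha^2)=11.
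\]
So the module $\Sha'$ of Remark~\ref{rmk:sha} is zero, and the formula with $\Sha'$ would say that $4/9$ is a $2$-adic unit. On the other hand, $\Sel(A/L)^\vee\cong\ZZ_2^2$, with the generator of $G$ acting as $-1$. Its module of coinvariants is $(\ZZ/2)^2$, in agreement with Theorem~\ref{th:main}(2).
\end{exa}

\begin{exa}\label{exa:perf}
Take $K=\FF_3(t)$ and $L=K(z)$ with $z^3-z=t$, and let $Z=\{\infty\}$ and $\ell=p=3$. The extension is totally and weakly ramified at $\infty$ and unramified elsewhere, and $Z_2=\emptyset$. So Assumption~\ref{ass:weak} holds. Since $A_0$ has a rational point of order $3$, Cartier duality shows that the identity component of $A_0[3]$ is $\mu_3$. By Lemma~\ref{lem:formal}, the module $B_L$ is not cohomologically trivial, although $\Lie(\Acal_L)(\mfr_w)$ is. By Proposition~\ref{prop:descent}, the complex $C_L$ is not perfect.
\end{exa}

\end{document}
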